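\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\problem}[3]{
\begin{center}
\fbox{\parbox{0.85\linewidth}{#1

\noindent\begin{tabularx}{\linewidth}{rX}
Input: & #2\\
Task: & #3
\end{tabularx}}}
\end{center}}

\title{Testing Entanglement Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
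A pure state of $n$ quantum systems is $k$-producible, or has entanglement depth at most $k$, if it is a tensor product of states on at most $k$ systems each. The partition into factors is unknown. We ask how many copies are needed to distinguish such states from states that are $\eps$-far from all of them. For $k=1$ it is known that $O(1/\eps^2)$ copies suffice. We show that for $k=2$ the answer is $\Theta(\sqrt n/\eps^2)$, and that for every fixed $k\ge 2$ it lies between $\Omega(n^{1-1/k}/\eps^2)$ and $O(n^{1-1/(2k+1)}\log n/\eps^2)$. We also give a polynomial-time tester that uses $O(n/\eps^2)$ copies for every $k$, and prove that it is optimal within a factor $O(\log n)$ when $\log n\le k\le n/2$. The upper bounds do not depend on the local dimensions and use only swap tests on pairs of copies. The lower bounds hold for qubits and arbitrary measurements.
\end{abstract}

\section{Introduction}

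A basic question about a many-particle quantum state is how many of its particles are entangled with each other. A thousand independent Bell pairs contain a lot of entanglement, but none of it involves more than two qubits. The standard way to make this distinction is {\em entanglement depth} \cite{SM01,GTB05}. A pure state is {\em $k$-producible} if its sites can be partitioned into blocks of size at most $k$ such that the state is a tensor product over the blocks, and its depth is the least such $k$. Depth is a common figure of merit in experiments with many particles, and there is a large literature on criteria that certify it for particular families of states (see \cite{FVMH19}).

Property testing \cite{MdW16} asks for a guarantee that covers all states. We receive copies of an unknown pure state $\psi$ on $n$ sites. We have to accept if $\psi$ is $k$-producible, and reject if its trace distance from every $k$-producible state is at least $\eps$. The two extreme values of $k$ are well understood. For $k=1$, Harrow and Montanaro \cite{HM13} proved that $O(1/\eps^2)$ copies suffice, whatever the number and the dimensions of the sites. For $k=n-1$ the problem is that of testing genuine multipartite entanglement. Here $O(n/\eps^2)$ copies suffice \cite{HLM17} and $\Omega(n/\log n)$ are necessary \cite{JM24}.

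For the values in between, these works leave a wide gap. The method of \cite{HLM17}, applied to all partitions of the sites, gives a tester with $O(n\log n/\eps^2)$ copies and exponential running time. Padding the instances of \cite{JM24} gives a lower bound of $\Omega(k/\log k)$. We know of no better bounds. In particular, already for $k=2$ it was not clear whether the number of copies can be independent of $n$, or whether it has to be linear. We show that neither is the case, and prove the following bounds.
\begin{itemize}
\item For $k=2$, the number of copies needed is $\Theta(\sqrt n/\eps^2)$. For qubits, this is the cost of testing whether a state is prepared by one layer of two-qubit gates in an unknown arrangement.
\item For every fixed $k\ge2$, it is $\Omega(n^{1-1/k}/\eps^2)$ and $O(n^{1-1/(2k+1)}\log n/\eps^2)$.
\item For $\log n\le k\le n/2$, it is $\Omega(n/(\eps^2\log n))$ and $O(n/\eps^2)$.
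\end{itemize}
Thus the exponent of $n$ is $1-\Theta(1/k)$. For $k\ge 3$ we do not determine the constant in this expression.

All our testers use the measurement behind the product test \cite{MKB05,HM13}: take two copies of $\psi$ and perform a swap test at every site. The outcome is a vector in $\{0,1\}^n$, and it has even weight on every set that is not entangled with the rest. Our main structural result (Section~\ref{sec:uncross}) is an uncrossing lemma for this measurement. It implies that if the sites are covered by sets of size at most $k$, and the outcome is even on all of them except with small probability $\eta$, then $\psi$ is within distance $3\sqrt\eta$ of a $k$-producible state. Hence a tester never has to search for a partition. Such a reduction from partitioning to covering was given by Lokshtanov and Marx \cite[Lemma~1]{LM13} for sets with a small edge boundary in a graph. Their lemma bounds each block separately. We need to bound the total error of all the blocks without losing a factor that depends on their number, and this requires a different proof.

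The uncrossing lemma immediately gives a polynomial-time tester with $O(n/\eps^2)$ copies. The difficulty in going below $n$ copies is that the entanglement may be spread over $n$ bonds, each of which shows up in a sample with probability about $1/n$. Most bonds are then never observed. In Section~\ref{sec:sub} we show that it is enough to observe about $2k$ events around each of a small number of sites. In Section~\ref{sec:lower} we construct states for which no tester can succeed until it is likely to see $k$ events in one place.

Previous work on finding an unknown tensor factorization has mostly assumed a gap. Bouland, Giurgic\u{a}-Tiron and Wright \cite{BGW24} recover the factors from $O(n/\eps^2)$ copies by Fourier sampling and Gaussian elimination, provided that every factor is $\eps$-far from being a product across any of its own cuts; see also \cite{HEC25,LCEB26}, and \cite{SKZDS26} for heuristics aimed at weak entanglement. The algorithm in Section~\ref{sec:uncross} is essentially theirs, and what is new there is a guarantee that holds without the promise. States with many weak bonds violate the promise, and they are the hard instances of our problem. For a known partition, the analysis of the product test has been sharpened in \cite{SW22,BJW26}, and a tolerant tester is given in \cite{BHN26}. Soleimanifar and Wright \cite{SW22} used many weak bonds to prove an $\Omega(\sqrt n)$ lower bound for a different property, that of being a matrix product state in a known order.

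\section{Testing and uncrossing}\label{sec:uncross}

Let $V$ be a set of $n$ sites, each with a finite-dimensional Hilbert space. The trace distance of two pure states is $D(\psi,\phi)=\sqrt{1-|\ip{\psi}{\phi}|^2}$. For a partition $\PP$ of $V$, a {\em $\PP$-product} is a state of the form $\bigotimes_{P\in\PP}\phi_P$, and $D(\psi,\PP)$ is the least distance from $\psi$ to a $\PP$-product. For $A\subseteq V$ we abbreviate $D(\psi,\{A,V\setminus A\})$ to $D(\psi,A)$. We consider the following problem.

\problem{\textsc{$k$-Producibility}}
{Copies of a pure state $\psi$ on $V$, and a number $\eps>0$.}
{With probability at least $2/3$, accept if $\psi$ is $k$-producible, and reject if $\psi$ is {\em $\eps$-far}, that is, if $D(\psi,\phi)\ge\eps$ for every $k$-producible $\phi$.}

For $A\subseteq V$, let $S_A$ be the operator on two copies that swaps the sites in $A$. A {\em sample} $x\in\{0,1\}^V$ is obtained by measuring the commuting operators $S_{\{i\}}$ on $\psi\otimes\psi$ and setting $x_i=1$ if the outcome at $i$ is $-1$. We say that $x$ is {\em odd} or {\em even on $A$} according to the parity of $\sum_{i\in A}x_i$. In running times, a swap test counts as one step. If $\rho_A$ is the reduced state of $\psi$ on $A$, then
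\[
f(A):=\Pr[x\text{ is odd on }A]=\left\|\tfrac12(I-S_A)(\psi\otimes\psi)\right\|^2=\tfrac12\left(1-\Tr\rho_A^2\right).
\]
Clearly $f(A\triangle B)\le f(A)+f(B)$. If $\lambda$ is the largest eigenvalue of $\rho_A$, then $D(\psi,A)^2=1-\lambda$ and $\lambda^2\le\Tr\rho_A^2\le\lambda$. Therefore
\begin{equation}\label{eq:cut}
f(A)\le D(\psi,A)^2\le 2f(A).
\end{equation}
If $\psi$ is a $\PP$-product, then a sample is even on every block of $\PP$, and its restrictions to different blocks are independent.

For a family $\K$ of sets, let $f(\K)$ be the probability that a sample is odd on at least one member of $\K$. The {\em atoms} of $\K$ are the classes of the relation in which two sites are equivalent if they lie in the same members of $\K$. We identify sets with vectors in $\mathbb{F}_2^V$, and call a family {\em linear} if it is a subspace. A family and its span have the same atoms, and every $A$ in the span of $\K$ satisfies $f(A)\le f(\K)$. The main result of this section is that a state which nearly factorizes across every member of a linear family nearly factorizes over all of its atoms at once.

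\begin{lemma}\label{lem:uncross}
Let $\A$ be a linear family and let $\PP$ be the partition into its atoms. If $\eta\le 1/500$ and $f(A)\le\eta$ for every $A\in\A$, then $D(\psi,\PP)\le3\sqrt\eta$.
\end{lemma}

We refine the partition by one set at a time. Each refinement can more than double the distance, so we need a way to bring the distance back down after every step. This is done by the next lemma. Its proof uses the expansion around the closest product state from \cite{HM13}, together with a random cut. (Uniformly random groupings of the sites are used in \cite{BHN26}; we need only that any two atoms are separated with probability $1/2$.)

\begin{lemma}\label{lem:local}
Let $\A$ be a linear family with atoms $\PP$, and suppose that $f(A)\le\eta$ for every $A\in\A$. If $D(\psi,\PP)\le1/3$, then $D(\psi,\PP)\le3\sqrt\eta$.
\end{lemma}

\begin{proof}
Let $d=D(\psi,\PP)$, which we may assume to be positive, and let $\phi=\bigotimes_P\phi_P$ be a closest $\PP$-product. After changing a phase, $\psi=\sqrt{1-d^2}\,\phi+d\,\xi$ for a unit vector $\xi$ orthogonal to $\phi$. For $X\subseteq\PP$, let $\xi_X$ be the component of $\xi$ that is orthogonal to $\phi_P$ on each $P\in X$ and proportional to $\phi_P$ on each $P\notin X$. These components are pairwise orthogonal and $\xi_\emptyset=0$. Also $\xi_{\{P\}}=0$ for every $P$, since otherwise we could increase the overlap with $\psi$ by changing $\phi_P$.

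Every $A\in\A$ is a union of atoms. Say that $A$ {\em splits} $X$ if it contains some but not all atoms of $X$. If $i$ and $j$ lie in different atoms, then $A\mapsto|A\cap\{i,j\}|\bmod 2$ is a nonzero linear function on $\A$. Hence a uniformly random $A\in\A$ splits any given $X$ with $|X|\ge2$ with probability at least $1/2$. We can thus fix $A\in\A$ such that the sum $\xi'$ of the components $\xi_X$ split by $A$ satisfies $\|\xi'\|^2\ge1/2$.

Let us apply the projection $\frac12(I-S_A)$ to
\[
\psi\otimes\psi=(1-d^2)\,\phi\otimes\phi+d\sqrt{1-d^2}\,(\phi\otimes\xi+\xi\otimes\phi)+d^2\,\xi\otimes\xi .
\]
The operator $S_A$ fixes $\phi\otimes\phi$, and it fixes $\phi\otimes\xi_X+\xi_X\otimes\phi$ whenever $X$ is not split. If $X$ is split, then $S_A$ maps both $\phi\otimes\xi_X$ and $\xi_X\otimes\phi$ into $\phi^\perp\otimes\phi^\perp$, because each copy receives an atom of $X$. So $u=\phi\otimes\xi'+\xi'\otimes\phi$ is orthogonal to $S_Au$, and $\|\frac12(I-S_A)u\|^2=\frac12\|u\|^2=\|\xi'\|^2\ge\frac12$. By the triangle inequality and $d\le1/3$,
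\[
\sqrt\eta\ge\sqrt{f(A)}\ge d\sqrt{(1-d^2)/2}-d^2\ge d\left(\tfrac23-\tfrac13\right)=d/3. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uncross}]
Let $A_1,\dots,A_s$ be a basis of $\A$, and let $\PP_j$ be the partition into the atoms of $A_1,\dots,A_j$. We show by induction that $D(\psi,\PP_j)\le3\sqrt\eta$. This is trivial for $\PP_0=\{V\}$.

Let $\phi=\bigotimes_P\phi_P$ be a $\PP_{j-1}$-product with $D(\psi,\phi)\le3\sqrt\eta$. By \eqref{eq:cut} and the triangle inequality, $D(\phi,A_j)\le3\sqrt\eta+\sqrt{2\eta}$. Obtain $\phi'$ from $\phi$ by replacing each $\phi_P$ with the normalized leading term of its Schmidt decomposition across $P\cap A_j$ and $P\setminus A_j$. Then $\phi'$ is a $\PP_j$-product. The largest Schmidt coefficient is multiplicative under tensor products, so $D(\phi,\phi')=D(\phi,A_j)$. It follows that
\[
D(\psi,\PP_j)\le D(\psi,\phi)+D(\phi,\phi')\le(6+\sqrt2)\sqrt\eta\le1/3.
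\]
Lemma~\ref{lem:local}, applied to the span of $A_1,\dots,A_j$, now gives $D(\psi,\PP_j)\le3\sqrt\eta$.
\end{proof}

Note that Lemma~\ref{lem:uncross} does not follow from parity considerations alone. A vector drawn uniformly from $\{0000,1111\}$ is even on every pair of coordinates, and yet it is odd on each atom of the family of pairs with probability $1/2$. The lemma shows that no pure state has such samples.

If a family of sets of size at most $k$ covers $V$, then its atoms have size at most $k$. Applying Lemma~\ref{lem:uncross} to its span, we get the following.

\begin{corollary}\label{cor:cover}
Let $\K$ be a family of sets of size at most $k$ whose union is $V$. If $f(\K)\le\eta\le1/500$, then $\psi$ is within distance $3\sqrt\eta$ of a $k$-producible state.
\end{corollary}

In all upper bounds we may assume that $\eps\le1/10$. From now on we fix
\[
\eta=\eps^2/10,
\]
so that $\eta\le1/1000$ and $3\sqrt\eta<\eps$.

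\begin{theorem}\label{thm:linear}
There is an algorithm that uses $O(n/\eps^2)$ copies of $\psi$, runs in time polynomial in $n$ and $1/\eps$, and outputs a partition $\PP$ with the following properties. It always refines every partition over which $\psi$ is a product, and with probability at least $2/3$ it satisfies $D(\psi,\PP)<\eps$. In particular, \textsc{$k$-Producibility} can be solved within these bounds for every $k$.
\end{theorem}

\begin{proof}
Draw $\lceil(n+2)/\eta\rceil$ samples, and let $\A$ be the linear family of sets on which all of them are even. Compute a basis of $\A$ by Gaussian elimination and output its atoms. If $\psi$ is a product over some partition, then the blocks of that partition belong to $\A$, which gives the first property. The probability that $\A$ contains a set with $f(A)>\eta$ is at most $2^ne^{-(n+2)}<1/3$, so the second property follows from Lemma~\ref{lem:uncross}. To solve \textsc{$k$-Producibility}, accept if and only if all atoms have size at most $k$.
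\end{proof}

\section{Testing with sublinearly many copies}\label{sec:sub}

In this section we improve on Theorem~\ref{thm:linear} for every fixed $k$.

\begin{theorem}\label{thm:sub}
\textsc{$2$-Producibility} can be solved with $O(\sqrt n/\eps^2)$ copies in polynomial time. For every $k\ge2$, \textsc{$k$-Producibility} can be solved with $O(k^3\,n^{1-1/(2k+1)}\log n/\eps^2)$ copies in time $(n/\eps)^{O(k)}$.
\end{theorem}

The case $k=2$ is treated in Section~\ref{sec:two}. The general tester has two stages. The first (Section~\ref{sec:parts}) groups the sites into parts on which a sample is rarely odd. After that, two parts that are repeatedly odd together are likely to lie in the same block. The second stage (Section~\ref{sec:runs}) uses this to collect evidence that some blocks would have to be too large.

\subsection{Blocks of size two}\label{sec:two}

Let $T=\lceil8\sqrt n/\eta\rceil$, and call a sequence of $T$ samples a {\em batch}. A batch defines a partition $\C$ of $V$ into {\em classes}, where $i$ and $j$ are in the same class if $x_i=x_j$ for every sample $x$ of the batch. The tester draws two batches, and accepts if every sample of the second batch is even on every class of the first.

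\begin{lemma}\label{lem:two}
This tester always accepts a $2$-producible state, and it accepts an $\eps$-far state with probability at most $1/3$.
\end{lemma}

\begin{proof}
If $\psi$ is $2$-producible, then $x_i=x_j$ for every block $\{i,j\}$ and every sample $x$. Thus every class is a union of blocks, and the tester accepts.

Suppose now that the tester accepts $\psi$ with probability more than $1/3$. Call a batch {\em good} if its classes satisfy $f(\C)\le2/T$. If the first batch is not good, then the tester accepts with probability at most $e^{-2}$. So a batch is good with probability at least $1/6$.

Consider $R=\lceil\sqrt n\rceil$ independent batches, each conditioned on being good, and let $\K$ be the linear family of sets on which all their samples are even. A fixed set with $f(A)>\eta/2$ belongs to $\K$ with probability at most $(6e^{-\eta T/2})^R\le e^{-2n}$. There are only $2^n$ sets, so we can fix $R$ good batches such that $f(A)\le\eta/2$ for every $A\in\K$.

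Let $\A$ be the span of $\K$ and of the classes of these batches. Every $A\in\A$ satisfies $f(A)\le\eta/2+2R/T\le\eta$. If two sites $i$ and $j$ lie in the same atom of $\A$, then they are in the same class in every batch, and hence $\{i,j\}\in\K$. This set separates $i$ from every third site, so all atoms of $\A$ have size at most $2$. By Lemma~\ref{lem:uncross}, $\psi$ is not $\eps$-far.
\end{proof}

\subsection{Reduction to nearly pure parts}\label{sec:parts}

For the rest of Section~\ref{sec:sub}, let $2\le k<n$ and set
\[
r=2k-1,\qquad T=\frac{9}{\eta}\,n^{1-1/(r+2)},\qquad t=rT,\qquad \delta=\frac1t,\qquad \tau=n^{2/(r+2)}.
\]
If $\psi$ is $k$-producible, then we fix a partition that witnesses this and call its members the {\em blocks}.

\begin{lemma}\label{lem:parts}
With $O(k^2t\log n)$ samples and in time $(n/\eps)^{O(k)}$, we can either correctly conclude that $\psi$ is not $k$-producible, or partition $V$ into {\em parts} of size at most $k$. If $\psi$ is $k$-producible, then every part is contained in a block. The probability that we output a part $P$ with $f(P)>\delta$ is at most $1/20$.
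\end{lemma}

\begin{proof}
Draw $\lceil9k(k\ln n+3)/\delta\rceil$ samples, and let $\K$ consist of the nonempty sets of size at most $k$ on which all of them are even. If $\psi$ is $k$-producible, then $\K$ contains the blocks. So we reject if $\K$ does not cover $V$, and otherwise we output the atoms of $\K$.

There are at most $n^k$ candidate sets. Hence, except with probability $e^{-3}<1/20$, every $A\in\K$ has $f(A)\le\delta/(9k)$. Assume this, and let $P$ be an atom. Choose $A\in\K$ containing $P$, and for each $j\in A\setminus P$ choose a member of $\K$ that separates $j$ from $P$. Then $P$ is an atom of these at most $k$ sets, and $f\le\delta/9$ on their span. By Lemma~\ref{lem:uncross} and \eqref{eq:cut}, we get $f(P)\le D(\psi,P)^2\le\delta$.
\end{proof}

\subsection{Counting runs}\label{sec:runs}

In the second stage we draw $r$ new batches of samples, whose sizes are independent Poisson variables with mean $T$. In the analysis we regard the parts as fixed and assume that $f(P)\le\delta$ for every part $P$.

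\begin{definition}
Let $P$ be a part, and let $y_1,\dots,y_s$, where $0\le s\le r$, be samples obtained in different draws of the second stage. For $0\le j\le s$, let $K_j$ be the union of $P$ and all parts on which at least two of $y_1,\dots,y_j$ are odd. The sequence is a {\em run from $P$} if $y_j$ is odd on $K_{j-1}$ for every $1\le j\le s$. The run is {\em complete} if $s=r$ or $|K_s|>k$.
\end{definition}

One should think of $K_j$ as a guess for a subset of the block that contains $P$. Each sample of a run shows that the previous guess was missing something. Let $Z$ be the number of parts from which there is a complete run. The tester computes $Z$ by exhaustive search and rejects if and only if $Z\ge\tau$.

\begin{lemma}\label{lem:yes}
If $\psi$ is $k$-producible, then $\Pr[Z\ge\tau]\le1/20$.
\end{lemma}

\begin{proof}
Call a block $B$ {\em unlucky} if there are a part $Q$ outside $B$ and two samples, each of which is odd on $Q$ and on some part inside $B$. We claim that if $P\subseteq B$ and $B$ is not unlucky, then no run from $P$ is complete.

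First, $K_j\subseteq B$ for every $j$. Indeed, if $K_0,\dots,K_{j-1}\subseteq B$, then each of $y_1,\dots,y_j$ is odd on some part inside $B$, so two of them cannot be odd on the same part outside $B$. In particular, $|K_s|\le k$. Second, $y_j$ is even on $B$ and odd on $K_{j-1}$, so it is odd on some part contained in $B\setminus K_{j-1}$. Charge $y_j$ to such a part. A part that has been charged twice is contained in the current set and is not charged again. As $B\setminus P$ contains at most $k-1$ parts, we get $s\le2(k-1)<r$. This proves the claim.

The restrictions of a sample to different blocks are independent. So for fixed $B$ and $Q$, a sample is odd on $Q$ and on some part inside $B$ with probability at most $k\delta^2$. The expected number of unordered pairs of samples is $t^2/2$. Therefore
\[
\mathbb{E}Z\le n^2\cdot\frac{t^2}{2}\cdot(k\delta^2)^2\le\left(\frac nT\right)^2=\frac{\eta^2}{81}\,\tau,
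\]
and the lemma follows from Markov's inequality.
\end{proof}

If $\psi$ is far, then we have to produce many complete runs. The obstacle is that runs from different parts may be strongly correlated, since a single rare event can be odd on many sets. The following lemma finds a collection of parts that can be given disjoint shares of the probability space, however their runs develop.

\begin{lemma}\label{lem:core}
If $\psi$ is $\eps$-far, then there are a nonempty set $U$ of parts and a number $\alpha$ with
\[
\tfrac23\,\eta\,n^{-(1-1/r)}\,|U|^{-1/r}\le\alpha\le\delta
\]
such that the following holds. For every $W\subseteq U$ and every choice of sets $K_P\supseteq P$ of size at most $k$ for $P\in W$, we have $f(\{K_P:P\in W\})\ge\alpha|W|$.
\end{lemma}

\begin{proof}
For a set $W$ of parts, let $g(W)$ be the minimum of $f(\{K_P:P\in W\})$ over all such choices. By the union bound, $g$ is subadditive on disjoint sets. By Corollary~\ref{cor:cover}, its value on the set of all parts exceeds $\eta$.

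Let $\beta=1-1/r\ge2/3$, and choose a nonempty set $U$ that maximizes $c=g(U)/|U|^\beta$. Then $c\ge\eta/n^\beta$. For $W\subseteq U$, subadditivity, the choice of $U$, and the concavity of $z\mapsto z^\beta$ give
\[
g(W)\ge g(U)-g(U\setminus W)\ge c\left(|U|^\beta-(|U|-|W|)^\beta\right)\ge c\beta\,|U|^{-1/r}\,|W|.
\]
Set $\alpha=c\beta|U|^{-1/r}$. Taking $W=\{P\}$ shows that $\alpha\le f(P)\le\delta$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\psi$ is $\eps$-far, then $\Pr[Z<\tau]\le4/27$.
\end{lemma}

\begin{proof}
Take $U$ and $\alpha$ from Lemma~\ref{lem:core}, and let $\mu$ be the distribution of a sample. We start with the empty run from every $P\in U$ and process the batches in order. Each batch either extends an incomplete run by one sample or causes it to be abandoned. Call $P$ {\em active} if its run is neither complete nor abandoned, and let $K_P$ be the last set of this run. Note that $|K_P|\le k$.

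Consider one batch, and condition on everything that happened before it. For active $P$, let $E_P$ be the set of vectors that are odd on $K_P$. By Lemma~\ref{lem:core}, the union of any $w$ of these sets has measure at least $\alpha w$. By the max-flow min-cut theorem, there are nonnegative measures $\nu_P$ such that $\nu_P$ is supported on $E_P$ and has total mass $\alpha$, and $\sum_P\nu_P\le\mu$. Assign each sample $x$ of the batch independently to at most one active part, choosing $P$ with probability $\nu_P(x)/\mu(x)$. Since the size of the batch is Poisson, the numbers of samples assigned to the active parts are independent Poisson variables with mean $T\alpha\le1$. If $P$ receives a sample, then we append one such sample to its run, and otherwise we abandon the run. Thus the active runs are extended independently, each with probability $q=1-e^{-T\alpha}\ge T\alpha/2$.

After $r$ batches, every run that was not abandoned is complete. Hence $Z$ stochastically dominates a binomial variable with $|U|$ trials and success probability $q^r$. The mean of this variable is
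\[
|U|\,q^r\ge\left(\frac{T\eta}{3\,n^{1-1/r}}\right)^r=3^r\,n^{1-r/(r+2)}=3^r\tau\ge27\tau\ge27.
\]
By Chebyshev's inequality, it is less than half of its mean with probability at most $4/27$.
\end{proof}

To obtain a worst-case bound on the number of copies, we stop with an arbitrary answer if the second stage asks for more than $20t$ samples. This has probability at most $1/20$, so the total error probability is at most $1/20+1/20+4/27<1/3$. Theorem~\ref{thm:sub} now follows from Lemmas~\ref{lem:two}, \ref{lem:parts}, \ref{lem:yes} and~\ref{lem:no}.

\section{Lower bounds}\label{sec:lower}

We now show that the testers above cannot be improved by much, even if all copies are measured jointly.

\begin{theorem}\label{thm:lower}
There is a constant $\eps_0>0$ such that for all $2\le k\le n/2$ and $0<\eps\le\eps_0$, every tester for \textsc{$k$-Producibility} on $n$ qubits uses
\[
\Omega\left(\frac{n^{1-1/k}}{\eps^2\min\{k,\log n\}}\right)
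\]
copies.
\end{theorem}

We associate weakly entangled states with a graph, and show that they are far from $k$-producible if the graph cannot be cheaply cut into small pieces (Section~\ref{sec:graphs}). Then we construct a graph with small components and a graph with large components whose states are hard to tell apart (Section~\ref{sec:switch}).

\subsection{States from graphs}\label{sec:graphs}

Let $G$ be a loopless multigraph whose vertices are the qubits, and let $\sigma_v$ be the operator $\ket1\bra0$ on qubit $v$. For $a>0$ and $\theta\in[0,2\pi)^{E(G)}$, define
\[
\Psi_{G,\theta}=\prod_{e=uv\in E(G)}\left(I+a\exp(i\theta_e)\,\sigma_u\sigma_v\right)\ket{0\cdots0},
\qquad
\psi_{G,\theta}=\Psi_{G,\theta}/\|\Psi_{G,\theta}\|.
\]
The factors commute. Since $\sigma_v^2=0$, the nonzero terms in the expansion correspond to the matchings of $G$. The coefficient of $\ket{0\cdots0}$ is $1$, so $\Psi_{G,\theta}\neq0$. The state is a product over the components of $G$. We say that a partition {\em cuts} an edge if the ends of the edge lie in different blocks.

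\begin{lemma}\label{lem:far}
Let $G$ be a simple graph of maximum degree at most $6$, and let $a^2\le1/1440$. If $\PP$ cuts at least $L$ edges, then for every $\theta$,
\[
D(\psi_{G,\theta},\PP)^2\ge\frac{z}{2(1+z)},\qquad\text{where }z=\frac{a^2L}{288}.
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_{G,\theta}$. Some union $A$ of blocks of $\PP$ has at least $L/2$ edges leaving it. Among these edges we greedily choose an induced matching $M$. Each choice eliminates at most $72$ edges, so $|M|\ge L/144$. Measure all qubits not covered by $M$ in the computational basis. Call an edge of $M$ {\em clean} if all other neighbors of its ends give the outcome $0$.

For any vertex $w$ we can write $\Psi_{G,\theta}=(I+\sum_{e=wv}a\exp(i\theta_e)\sigma_w\sigma_v)\Psi'$, where $w$ is in state $\ket0$ in $\Psi'$. Hence $w$ gives the outcome $1$ with probability at most $36a^2$. An edge of $M$ is therefore clean with probability at least $1-360a^2\ge3/4$. By Markov's inequality, with probability at least $1/2$ at least half of the edges of $M$ are clean.

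Let $p_y$ be the probability of the outcome $y$, and let $\psi_y$ be the resulting state of the remaining qubits. In a matching that is consistent with $y$, the ends of a clean edge can be matched only to each other. Thus $\psi_y$ has a tensor factor proportional to $\ket{00}+a\exp(i\theta_e)\ket{11}$ on every clean edge $e$. If there are $c\ge|M|/2$ clean edges, then the squared overlap of $\psi_y$ with any state that is a product across $A$ is at most $(1+a^2)^{-c}\le1/(1+z)$.

Let $\phi$ be a $\PP$-product. The state $\phi_y$ obtained from it by the same measurement is a product across $A$. By the Cauchy--Schwarz inequality, summing over the outcomes that are possible for both states,
\[
|\ip{\phi}{\psi}|^2\le\sum_yp_y\,|\ip{\phi_y}{\psi_y}|^2\le\frac12+\frac1{2(1+z)}. \qedhere
\]
\end{proof}

Next we describe what a tester sees when the phases are random. Fix the number $t$ of copies. For an edge $e=uv$, let $R_e=\sum_{j=1}^t\sigma_u^{(j)}\sigma_v^{(j)}$, where the superscript indicates the copy. For a vector $m$ of nonnegative integers indexed by $E(G)$, let
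\[
\Phi_{G,m}=\prod_{e}\frac{(aR_e)^{m_e}}{m_e!}\,\ket{0\cdots0}^{\otimes t}.
\]
Only finitely many of these vectors are nonzero. As $I+c\,\sigma_u\sigma_v=\exp(c\,\sigma_u\sigma_v)$, we have
\[
\Psi_{G,\theta}^{\otimes t}=\sum_m\exp(i\,m\cdot\theta)\,\Phi_{G,m}.
\]
Choose $\theta$ with density proportional to $\|\Psi_{G,\theta}\|^{2t}$. This cancels the normalization, and integrating over $\theta$ removes the cross terms. So the average state of $t$ copies of $\psi_{G,\theta}$ is
\begin{equation}\label{eq:mix}
\frac{\sum_m\ket{\Phi_{G,m}}\bra{\Phi_{G,m}}}{\sum_m\|\Phi_{G,m}\|^2}.
\end{equation}
Finally, relabel the qubits by a uniformly random permutation, the same in all copies. Let $\omega_G$ be the resulting mixed state. The term of \eqref{eq:mix} indexed by $m$ does not depend on the edges with $m_e=0$, and we shall use this freedom to reconnect them.

\subsection{Switching paths}\label{sec:switch}

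Let $\Gamma$ be a simple graph with $N\ge1$ edges and maximum degree at most $3$, and let $\ell\ge2$. We define two multigraphs $G_0$ and $G_1$ on the same vertex set. For every edge $uv$ of $\Gamma$, introduce new {\em internal} vertices $u_1,\dots,u_{\ell-1}$ and $v_1,\dots,v_{\ell-1}$, and replace $uv$ by the edges
\[
e_i=u_{i-1}u_i\quad\text{and}\quad e_i'=v_{i-1}v_i\qquad(1\le i\le\ell).
\]
Here $u_0=u$ and $v_0=v$. In $G_0$ we set $(u_\ell,v_\ell)=(u,v)$, and in $G_1$ we set $(u_\ell,v_\ell)=(v,u)$. Thus $uv$ becomes a cycle through $u$ and a cycle through $v$ in $G_0$, and it becomes two paths between $u$ and $v$ in $G_1$. The graph $G_1$ is simple and has maximum degree at most $6$. We add isolated vertices to both graphs so that they have $n$ vertices.

\begin{lemma}\label{lem:switch}
The trace distance between $\omega_{G_0}$ and $\omega_{G_1}$ is at most $N(24ta^2)^\ell$.
\end{lemma}

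\begin{proof}
Let $\lambda=4ta^2$. We may assume that $\lambda\le1/6$. Say that $m$ has a {\em gap} at an edge $uv$ of $\Gamma$ if $m_{e_i}=m_{e_i'}=0$ for some $i$. Call $m$ {\em good} if it has a gap at every edge of $\Gamma$.

Let $m$ be good. For every edge of $\Gamma$, take the least $i$ as above and exchange the values of $m$ on $e_j$ and $e_j'$ for all $j>i$. This defines an involution $m\mapsto m^*$ on the good vectors. Consider the permutation of the vertices that, for every edge of $\Gamma$, exchanges $u_j$ and $v_j$ for $i\le j\le\ell-1$. It maps $G_0$ with edge multiplicities $m$ to $G_1$ with edge multiplicities $m^*$, and so it maps $\Phi_{G_0,m}$ to $\Phi_{G_1,m^*}$. Hence, after the random relabelling, the good terms in the numerator of \eqref{eq:mix} have the same sum for $G_0$ and $G_1$. It remains to show that in either graph the other terms carry at most a fraction $N(6\lambda)^\ell$ of the trace.

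Fix $G\in\{G_0,G_1\}$ and an edge of $\Gamma$, and let $F$ be the set of the $2\ell$ edges that replace it. Given $m$, let $\bar m$ be obtained by setting the coordinates in $F$ to zero. We claim that
\begin{equation}\label{eq:norm}
\|\Phi_{G,m}\|^2\le\|\Phi_{G,\bar m}\|^2\prod_{e\in F}\lambda^{m_e}.
\end{equation}
Let $w$ be an end of an edge $e$, and restrict $R_e$ to the span of the basis states in which $w$ has value $1$ in exactly $s$ copies. This restriction is a nonnegative matrix with column sums at most $t$ and row sums at most $s+1$, so its squared norm is at most $t(s+1)$. We obtain $\Phi_{G,m}$ from $\Phi_{G,\bar m}$ by applying the operators $R_e$ with $e\in F$ one at a time, and each time we use this bound with an internal end $w$ of $e$. An internal vertex $w$ of these paths lies on two edges $e,\tilde e$, both in $F$. Its value of $s$ starts at $0$ and increases by one whenever $R_e$ or $R_{\tilde e}$ is applied. So the product of the factors $s+1$ used at $w$ is at most $(m_e+m_{\tilde e})!\le2^{m_e+m_{\tilde e}}\,m_e!\,m_{\tilde e}!$. Since every edge has at most two internal ends, the product of all such factors is at most $\prod_{e\in F}4^{m_e}(m_e!)^2$. Together with the coefficients $a^{m_e}/m_e!$ in the definition of $\Phi_{G,m}$, this proves \eqref{eq:norm}.

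Summing \eqref{eq:norm}, we find that the vectors with no gap at the fixed edge carry at most a fraction
\[
\Bigl(\sum_{(b,c)\neq(0,0)}\lambda^{b+c}\Bigr)^\ell=\left((1-\lambda)^{-2}-1\right)^\ell\le(6\lambda)^\ell
\]
of the trace. A union bound over the edges of $\Gamma$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:template}
Let $\gamma>0$ be a constant. Suppose that every component of $G_0$ has at most $k$ vertices, and that every partition into blocks of size at most $k$ cuts at least $\gamma N$ edges of $G_1$. If $\eps$ is below a constant depending only on $\gamma$, then \textsc{$k$-Producibility} requires $\Omega(N^{1-1/\ell}/\eps^2)$ copies.
\end{lemma}

\begin{proof}
Set $a^2=1152\,\eps^2/(\gamma N)$, which is at most $1/1440$ for small $\eps$. Every state $\psi_{G_0,\theta}$ is $k$-producible. By Lemma~\ref{lem:far} with $z=4\eps^2\le1$, every state $\psi_{G_1,\theta}$ is $\eps$-far. Relabelling the qubits preserves both properties. A tester with $t$ copies therefore distinguishes $\omega_{G_0}$ from $\omega_{G_1}$ with advantage at least $1/3$, and Lemma~\ref{lem:switch} gives $t\ge(3N)^{-1/\ell}/(24a^2)$.
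\end{proof}

For small $k$ we take $\Gamma$ to be a matching. For large $k$ we need an expander.

\begin{proposition}[\cite{Bol88}]\label{prop:exp}
There is a constant $\gamma_0>0$ such that for every sufficiently large even $h$ there is a $3$-regular graph on $h$ vertices in which at least $\gamma_0|X|$ edges leave every set $X$ of at most $h/2$ vertices.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
First let $\Gamma$ be a matching with $N=\lfloor n/(2k)\rfloor\ge n/(4k)$ edges, and let $\ell=k$. Apart from isolated vertices, $G_0$ consists of cycles of length $k$ (pairs of parallel edges if $k=2$), and $G_1$ consists of $N$ cycles of length $2k$. A partition into blocks of size at most $k$ cuts an edge of each cycle of $G_1$. By Lemma~\ref{lem:template}, $\Omega(n^{1-1/k}/(k\eps^2))$ copies are needed. This proves the theorem if $k=O(\log n)$, and in particular if $n$ is bounded.

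Now let $\ell=\lceil\log_2n\rceil$ and $s=3\ell-2$, and assume that $n$ is large and $s\le k\le n/2$. Let $h$ be the largest even integer with $hs\le n$, so that $hs\ge3n/4$. Let $\Gamma$ be the graph from Proposition~\ref{prop:exp}, which has $N=3h/2$ edges. Every vertex $u$ of $\Gamma$ lies in its own component of $G_0$, with a vertex set $C_u$ of size $s\le k$. In $G_1$, each $C_u$ is connected, and there is an edge between $C_u$ and $C_v$ for every edge $uv$ of $\Gamma$.

Consider a partition into blocks of size at most $k$. Let $b$ be the number of sets $C_u$ that are not contained in a single block. Each of them contains a cut edge of $G_1$. Group the other $h-b$ vertices $u$ of $\Gamma$ according to the block that contains $C_u$. A group $X$ has size at most $k/s\le2h/3$, so at least $\gamma_0|X|/2$ edges of $\Gamma$ leave it. Hence at least $(\gamma_0(h-b)/2-3b)/2$ edges of $\Gamma$ join different groups, and each of them gives a cut edge of $G_1$. The larger of this number and $b$ is $\Omega(h)$. Thus Lemma~\ref{lem:template} applies. Since $N=\Theta(n/\log n)$ and $N^{1/\ell}\le2$, it gives the bound $\Omega(n/(\eps^2\log n))$.
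\end{proof}

For $k=2$, Theorems~\ref{thm:sub} and~\ref{thm:lower} agree up to a constant factor, in both $n$ and $\eps$. For every fixed $k\ge3$, they place the exponent of $n$ between $1-1/k$ and $1-1/(2k+1)$.

\end{document}
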